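# Sharp regularity for the cohomological equation of renormalizable Vershik maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Treviño studied the equation $u\circ\phi-u=f$ for the Vershik map of a typical properly ordered Bratteli diagram, with $\alpha$-Hölder data, $\alpha>2$, and a loss of regularity $2+\varepsilon$. We solve it for all $\alpha>1$ with loss $1+\varepsilon$, for arbitrary orders, and prove that the threshold and the loss are optimal. We find the order of every invariant distribution and the exact number of obstructions for every pair of exponents. We also prove that for $\alpha>1$ every measurable solution is Hölder continuous.

## 1. Introduction

### 1.1. Setting

An *ordered Bratteli diagram* consists of finite nonempty vertex sets $V_k$ ($k\ge0$), finite edge sets $E_k$ ($k\ge1$), surjections $s:E_k\to V_{k-1}$ and $r:E_k\to V_k$, and a linear order on each $r^{-1}(v)$. Let $E_{k,n}$ be the set of paths from level $k$ to level $n$, with $E_{k,k}=V_k$. Let $A_{k,n}(w,v)$ be the number of such paths from $v$ to $w$. Put
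$$N_{k,n}=|E_{k,n}|,\qquad N_k=N_{0,k}.$$
The diagram is *strongly minimal* if for each $k$ all entries of $A_{k,n}$ are at least $2$ when $n$ is large.

Paths in $E_{k,n}$ with the same range are ordered by comparing the last edges at which they differ. Let $X$ be the space of infinite paths from level $0$, and let $X'$ be the set of those having a non-maximal edge. For a strongly minimal diagram, $X'$ is open and dense. The *Vershik map* $\phi:X'\to X$ replaces a non-maximal initial segment by its successor. Its orbits are the tail-equivalence classes. We study
$$\partial u:=u\circ\phi-u=f\quad\text{on }X'. \tag{1}$$

The order is *proper* if there is exactly one maximal and one minimal infinite path. Then $\phi$ extends to a homeomorphism of $X$. Whenever such an extension exists and $f,u$ are continuous, (1) holds on all of $X$ by density.

We number the vertices at each level, so that a diagram is a sequence in a countable alphabet. The shift $\sigma$ deletes the first level.

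**Standing hypothesis.** *$\mu$ is an ergodic $\sigma$-invariant probability measure on strongly minimal ordered diagrams, and the top Lyapunov exponent $\theta=\lim\frac1k\log N_k$ is finite.*

The limit exists almost surely and is a constant in $(0,\infty]$ by Lemma 2. Its finiteness is needed to define the metric. As in [T1], put $\lambda=e^\theta$ and give two paths distance $\lambda^{-k}$ if they share exactly $k$ initial edges.

A *$k$-cylinder* is the set of paths with a given initial segment in $E_{0,k}$. Let $\operatorname{var}_kf$ be the largest oscillation of $f$ on a $k$-cylinder. The Hölder space $H_\alpha$ has the norm
$$\|f\|_\alpha=\|f\|_\infty+\sup_k\lambda^{\alpha k}\operatorname{var}_kf .$$
For $\beta\ge0$, the little Hölder space $H^\circ_\beta$ is defined by $\lambda^{\beta k}\operatorname{var}_kf\to0$. Thus $H_0^\circ=C(X)$, and $H_{\beta'}\subset H^\circ_\beta\subset H_\beta$ for $\beta'>\beta$.

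Let $LC_k$ be the space of functions constant on $k$-cylinders, and let $LC=\bigcup_k LC_k$. Define
$$\mathcal H=LC\big/\{g\in LC:\ g=\partial u\text{ on }X'\text{ for some }u\in LC\}.$$
When $\phi$ extends to a homeomorphism, $\mathcal H$ is the Čech cohomology $\check H^1(\hat X;\mathbb R)$ of the mapping torus. An *invariant distribution* is a linear functional on $LC$ that factors through $\mathcal H$. Its *order* is the infimum of the $\alpha>0$ for which it is bounded in $\|\cdot\|_\alpha$.

### 1.2. Previous results

The best result I know in this setting is Treviño's [T1, Theorem 1.1]. It assumes in addition that almost every diagram is properly ordered and that $|V_k|$ grows subexponentially. It states that for almost every diagram and every $\alpha>2$, there are $\dim\check H^1(\hat X;\mathbb R)$ invariant distributions whose vanishing on $f\in H_\alpha$ is equivalent to solvability of (1) in $H_{\alpha-2-\varepsilon}$ for all small $\varepsilon$, with $\|u\|_{\alpha-2-\varepsilon}\le C\|f\|_\alpha$.

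Primitive substitutions were treated earlier in [T2]. Bufetov [B] used finitely additive invariant measures to describe ergodic integrals of suspension flows over Vershik maps. Zubov [Z] gave sufficient conditions for solving the cohomological equation of such flows.

Sharp results are known for smooth data on surfaces. Forni [F] obtained Sobolev loss $1+\varepsilon$ for almost all translation flows, and expressed the orders of the obstructions through Lyapunov exponents. Continuous and Hölder solutions are studied in [MMY, MY, FGL, FK]. These results are models for ours, but they concern different function spaces and do not apply to general diagrams.

### 1.3. New results

**Theorem A.** *There are an integer $d\ge1$ and numbers $0=\rho_1<\rho_2\le\dots\le\rho_d$ with $\sum\rho_i\le d$, depending only on $\mu$, such that the following holds for almost every diagram.*

1. *There is a unique tail-invariant probability measure $\nu$. The invariant distributions have a basis $D_1=\nu,D_2,\dots,D_d$ such that a nonzero combination $\sum c_iD_i$ has order $\max\{\rho_i:c_i\ne0\}$. Write $f_k\in LC_k$ for the function obtained by averaging $f$ over $k$-cylinders with respect to $\nu$. For $\alpha>\rho_i$, the formula $D_if=\lim_kD_if_k$ extends $D_i$ boundedly to $H_\alpha$.*

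2. *Let $\alpha>1$, $f\in H_\alpha$ and $0\le\beta<\alpha-1$. Then (1) has a solution in $H_\beta^\circ$ if and only if*
$$D_if=0\quad\text{whenever }\rho_i\le1+\beta .$$
*The solution with zero mean is unique and satisfies $\|u\|_\beta\le C\|f\|_\alpha$, with $C$ independent of $f$.*

3. *Let $\alpha>1$ and $f\in H_\alpha$. Then (1) has a solution lying in $H_{\alpha-1-\varepsilon}$ for all $\varepsilon\in(0,\alpha-1)$ if and only if $D_if=0$ whenever $\rho_i<\alpha$. This can always be arranged by subtracting from $f$ a function of the initial vertex.*

4. *If $\alpha>1$ and $f\in H_\alpha$, every measurable function that solves (1) $\nu$-almost everywhere agrees almost everywhere with a Hölder continuous solution.*

Here $\rho_i=1-\theta_i/\theta$, where the $\theta_i$ are the Lyapunov exponents of renormalization on $\mathcal H$. For proper orders these are the finite Lyapunov exponents of the incidence matrices.

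**Theorem B (optimality).** *For almost every diagram and every $\alpha>0$ there is an infinite-dimensional subspace $F\subset H_\alpha$, annihilated by all $D_i$ with $\rho_i<\alpha$, such that for every nonzero $f\in F$:*

- *if $\alpha\le1$, equation (1) has no measurable solution;*
- *if $\alpha>1$, equation (1) has no solution in $H^\circ_{\alpha-1}$.*

The two theorems give the number of obstructions for all $\alpha>0$ and $\beta\ge0$, with no exceptional values:
$$
\operatorname{codim}\{f\in H_\alpha:\ (1)\text{ is solvable in }H_\beta^\circ\}=
\begin{cases}\#\{i:\theta_i\ge-\beta\theta\},&\beta<\alpha-1,\\ \infty,&\beta\ge\alpha-1.\end{cases}
$$

Whether the loss can be exactly $1$ in the spaces $H_\beta$ depends on $\mu$.

**Theorem C (the endpoint).** *Let $\alpha>1$.*

1. *If the family of random variables $N_k\lambda^{-k}$ is not tight in $[0,\infty)$, then Theorem B holds with $H_{\alpha-1}$ in place of $H_{\alpha-1}^\circ$.*

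2. *Suppose $\mu$ is concentrated on one stationary diagram. If $\alpha\notin\{\rho_i\}$, then the solution in Theorem A(3), taken with zero mean, satisfies $\|u\|_{\alpha-1}\le C\|f\|_\alpha$. If $\alpha\in\{\rho_i\}$, then the functions in $H_\alpha$ having a solution in $H_{\alpha-1}$ form a subspace of infinite codimension.*

For example, by the central limit theorem, part 1 applies when each level has one vertex and the $|E_k|$ are independent and uniform in $\{2,3\}$. We do not decide this endpoint for the remaining measures.

Compared with [T1], the threshold drops from $2$ to $1$ and the loss from $2+\varepsilon$ to $1+\varepsilon$. For no $\mu$ can either $1$ be lowered. Properness, which in [T1] excludes the diagrams of Rauzy–Veech induction, is not needed. The growth condition on $|V_k|$ turns out to be automatic.

Theorem A also corrects the count in [T1]. The number of independent obstructions can be smaller than $\dim\check H^1$, as §8.1 shows directly. With loss $1+\varepsilon$ it equals $\dim\mathcal H=d$ as soon as $\alpha>d$. In §8.2 we show that "almost every" cannot be replaced by "every".

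The proof works directly with towers. Summing over towers and correcting by a finite-dimensional space comes from [MMY]. Lemma 1(d) is a form of Host's coboundary argument [H]; see also [BCE]. The treatment of measurable solutions follows the idea of Veech's criterion [V].

## 2. Towers

Fix a strongly minimal diagram $x$. The paths through $v\in V_k$ form a *tower* of level $k$. Its *floors* are the $k$-cylinders ending at $v$, taken in order. Their number is the height $h_k(v)$. A *column* of level $k$ is obtained by fixing all edges after the $k$-th. It is an orbit segment that meets each floor of its tower once. A non-maximal point in a top floor is mapped into a bottom floor.

For $g\in LC_k$, let $S_kg(v)$ be the sum of the values of $g$ on the floors of the tower over $v$. Then $S_ng=A_{k,n}S_kg$ for $n\ge k$.

For $y\in\mathbb R^{V_k}$, let $t_ky\in LC_k$ equal $y(v)$ on the top floor over $v$, and $0$ off the top floors. Write $[g]$ for the class of $g$ in $\mathcal H$, and put
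$$\iota_ky=[t_ky],\qquad K_k=\ker\iota_k .$$

Two paths $a<b$ in $E_{k,n}$ form a *parallel pair* if they have the same source and the same range. For such a pair put
$$R_{a,b}(y)=\sum_{a\le c<b}y(s(c)),\qquad y\in\mathbb R^{V_k}.$$

**Lemma 1.**

(a) *If $g\in LC_k$, then $g-t_kS_kg=\partial u$ for some $u\in LC_k$. Hence $[g]=\iota_kS_kg$ and $\iota_k=\iota_nA_{k,n}$.*

(b) *$K_k(x)=K_0(\sigma^kx)$. If $t_0y\in\partial LC_L$ for the diagram $\sigma^kx$, then $t_ky\in\partial LC_{k+L}$ for $x$.*

(c) *$K_0$ is a rational subspace, and $t_0K_0\subset\partial LC_L$ for all large $L$.*

(d) *For all large $L$, a vector annihilated by $R_{a,b}$ for every parallel pair in $E_{0,L}$ belongs to $K_0$.*

*Proof.* (a) Let $u(p)$ be the sum of $g$ over the floors strictly below $p$. Off the top floors, $\partial u=g$. On the top floor over $v$ we have $u\circ\phi=0$, so $\partial u=g-S_kg(v)$.

(b) Let $\pi$ delete the first $k$ edges. For $p\in X'$ we have $\pi\phi p=\pi p$ off the top floors, and $\pi\phi p=\phi\pi p$ on them. Every non-maximal path of $\sigma^kx$ arises in the second case. Thus $t_ky=\partial(w\circ\pi)$ if and only if $t_0y=\partial w$. Moreover, any $u\in LC$ with $\partial u=t_ky$ is constant on columns of level $k$, so it has the form $w\circ\pi$ with $w$ locally constant.

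(c) For fixed $L$, the condition $t_0y=\partial u$ on $(y,u)\in\mathbb R^{V_0}\times LC_L$ is a linear system with integer coefficients. The admissible $y$ form a rational subspace. These subspaces increase to $K_0$, so they eventually equal it.

(d) Appending the same edge to $a$ and $b$ does not change $R_{a,b}$. The common kernel therefore decreases with $L$ and stabilizes. Let $y$ lie in the stable value.

Fix an orbit $O$, which is dense, and define $u$ on $O$ by solving $u(\phi p)-u(p)=y(s(p))$. Two distinct points of $O$ with the same initial vertex differ by a parallel pair, so $u$ takes the same value at both. Thus $u$ is the restriction of a function in $LC_0$. By continuity, $\partial u=t_0y$ on $X'$. ∎

We will also use two elementary facts. First,
$$\|g\|_\alpha\le3\lambda^{\alpha k}\|g\|_\infty\qquad(g\in LC_k). \tag{2}$$
Second, if $\alpha>0$, $g_k\in LC_k$ and $\|g_k\|_\infty\le C\lambda^{-\alpha k}$, then $\sum g_k\in H_\alpha$, because only the terms with $k>n$ contribute to $\operatorname{var}_n$. By (2), this series converges in $H_{\alpha'}$ for every $\alpha'<\alpha$.

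## 3. Good times

Pass to the natural extension of $\mu$, so that diagrams also have negative levels. The space $X$ and all our conclusions involve only levels $k\ge0$.

Consider the following conditions on a diagram and an integer $L\ge1$:

- all entries of $A_{-L,0}$, $A_{0,L}$ and $A_{L,2L}$ are at least $2$;
- the conclusions of Lemma 1(c) and (d) hold for $L$.

By invariance of $\mu$ and Lemma 1, their probability tends to $1$ as $L\to\infty$. Fix $L$ for which it is positive. There are countably many possibilities for the part of the diagram between levels $-L$ and $2L$, and for the rational subspace $K_0$. So there is a set $G$ of positive measure on which the conditions hold and these data are constant. Write $V=V_0$ and $K=K_0$ for their values on $G$.

Call $k\ge L$ a *good time* for $x$ if $\sigma^kx\in G$, and let $k^+$ be the next good time. Almost surely the good times have density $\mu(G)$, so $k^+/k\to1$. For $x\in G$, let $0=n_0<n_1<\cdots$ be all the visit times to $G$. The first return map $T=\sigma^{n_1}$ is ergodic for the normalized measure on $G$.

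**Lemma 2.** *The limit $\theta$ exists almost surely and is a constant in $(0,\infty]$. If it is finite, then $\psi=\log N_{n_1}$ is integrable on $G$, and almost surely*
$$\log N_{k,k^+}=o(k)\quad\text{along good times}. \tag{3}$$

*Proof.* Let $x\in G$. Since $n_{i+L+1}\ge n_{i+1}+L$, the matrix $A_{n_{i+1},n_{i+L+1}}$ is positive. So we may choose arbitrary paths in $E_{n_i,n_{i+1}}$, for all $i<j$ in one residue class modulo $L+1$, and complete them to a path in $E_{0,n_j}$. Taking logarithms and summing over the residue classes gives
$$\sum_{i<j}\psi(T^ix)\le(L+1)\log N_{n_j}.$$

Recall that $n_j/j\to1/\mu(G)$ and that $N_k$ is nondecreasing. If $\int\psi=\infty$, the ergodic theorem gives $\frac1k\log N_k\to\infty$. If $\int\psi<\infty$, the subadditive ergodic theorem applied to $\log N_{n_j}$ gives a finite constant limit. In that case also $\psi(T^jx)=o(j)$, which is (3).

The inequalities $N_{n,k}\le N_k\le N_nN_{n,k}$ transfer the limit to almost every $x$. Finally, $\min_vh_k(v)$ is nondecreasing and at least doubles between $k$ and $k+L$ when $k$ is good. Hence $\theta>0$. ∎

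Since $|V_n|\le N_{k,k^+}$ for $k\le n\le k^+$, the growth condition in [T1] follows from (3).

From now on, the positive constants $c,C$ may depend on $\mu$, the diagram and the exponents $\alpha,\beta,\varepsilon$. They do not depend on $k$ or on the functions involved.

Let $\nu$ be a tail-invariant probability measure, for instance a limit of uniform measures on columns. It has full support by minimality. The sets of maximal and minimal paths each have measure at most $1/\min_v h_k(v)\to0$. Therefore $\phi$ preserves $\nu$, and $\nu$ is an invariant distribution.

For $a\in E_{k,k+L}$, let $U_a$ be the set of infinite paths containing $a$.

**Lemma 3.** *At every good time $k$,*
$$\min_vh_k(v)\ge cN_k,\qquad N_{k,k+2L}\le C,\qquad \nu(U_a)\ge c\quad(a\in E_{k,k+L}). \tag{4}$$

*Proof.* The diagram between levels $k-L$ and $k+2L$ is the same at all good times. This gives the second bound, and also $N_k\le CN_{k-L}$. Positivity of $A_{k-L,k}$ gives $h_k(v)\ge N_{k-L}$, which proves the first bound.

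Let $m_n(v)$ be the measure of one floor over $v\in V_n$. Positivity of $A_{k+L,k+2L}$ gives
$$m_{k+L}(v)\ge\sum_wm_{k+2L}(w)\ge\frac1{N_{k+2L}}\ge\frac c{N_k}.$$
Now use $\nu(U_a)=h_k(s(a))\,m_{k+L}(r(a))$. ∎

## 4. Lyapunov exponents on $\mathcal H$

By Lemma 1(a), the images of the maps $\iota_k$ increase to $\mathcal H$. By Lemma 1(b), the function $d(x)=\operatorname{rank}\iota_0$ therefore satisfies $d(\sigma x)\ge d(x)$. Invariance and ergodicity force it to be almost surely a constant $d$. Thus, almost surely, every $\iota_k$ is onto and $\dim\mathcal H=d$. Also $d\ge1$, because $\nu(1)=1$.

Define norms on $\mathcal H$ by
$$|\xi|_k=\min\{\|y\|_\infty:\iota_ky=\xi\}.$$
Lemma 1(a) gives
$$|[g]|_k\le N_k\|g\|_\infty\qquad(g\in LC_k). \tag{5}$$
Conversely, if $k$ is good, every $\xi\in\mathcal H$ has a representative
$$g\in LC_k\quad\text{with}\quad\|g\|_\infty\le C|\xi|_k/N_k. \tag{6}$$
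To see this, take a minimizing $y$, let $g=y(v)/h_k(v)$ on the tower over $v$, and use (4).

We use two classical theorems about an ergodic probability-preserving map $T$.

**Oseledets' theorem** [O]. Let $M$ be a cocycle of invertible $d\times d$ matrices with $\log\|M^{\pm1}\|$ integrable, and let $M^{(j)}$ denote its products. There are constants $\chi_1\ge\dots\ge\chi_d$ such that almost every point has a basis $(w_i)$ with $\frac1j\log\|M^{(j)}w_i\|\to\chi_i$. Moreover,
$$\tfrac1j\log|\det M^{(j)}|\to\sum_i\chi_i=\int\log|\det M|.$$

**Kesten's lemma** [K]. If the Birkhoff sums of an integrable function tend to $-\infty$ almost everywhere, then its integral is negative.

The following consequence is known (see [D]). We include a proof.

**Lemma 4.** *For a cocycle as in Oseledets' theorem, almost surely every vector $w$ with $M^{(j)}w\to0$ decays exponentially.*

*Proof.* Let $Z(x)$ be the space of vectors tending to $0$, and let $Z_-(x)\subset Z(x)$ be the space of those decaying exponentially. Both families are measurable and equivariant, so their dimensions are constant.

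All exponents on $Z$ are nonpositive, and the negative ones are those on $Z_-$. Hence the logarithm of the absolute determinant of the quotient cocycle on $Z/Z_-$, computed in the Euclidean quotient norms, has integral zero. If $Z\ne Z_-$, the norms of the products on this quotient tend to $0$, and so do their determinants. This contradicts Kesten's lemma. ∎

**Proposition 5.** *There are numbers $\rho_i$ as in Theorem A such that, almost surely, $\nu$ is unique and $\mathcal H$ has a basis $\xi_1,\dots,\xi_d$, with dual basis $D_1=\nu,D_2,\dots,D_d$, having the following properties. For every $\varepsilon>0$, all good $k$ and all $\xi\in\mathcal H$,*
$$c\lambda^{-\varepsilon k}\max_i|D_i\xi|\,\lambda^{(1-\rho_i)k}\le|\xi|_k\le C\lambda^{\varepsilon k}\max_i|D_i\xi|\,\lambda^{(1-\rho_i)k}. \tag{7}$$
*Moreover,*
$$D_i\xi\ne0\quad\Longrightarrow\quad\limsup_{k\ \mathrm{good}}\lambda^{(\rho_i-1)k}|\xi|_k>0. \tag{8}$$

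*Proof.* *The cocycle.* Give $W=\mathbb R^V/K$ the quotient sup norm. At each visit $k$ to $G$, the map $\iota_k$ induces an isometry $\bar\iota_k:W\to(\mathcal H,|\cdot|_k)$. For $x\in G$, the matrix $A_{0,n_1}$ induces the invertible map $M(x)=\bar\iota_{n_1}^{-1}\bar\iota_0$ of $W$.

Since $K$ is rational, the image of $\mathbb Z^V$ in $W$ is a lattice. The map $M(x)$ sends this lattice into itself, so $|\det M|\ge1$. Consequently
$$\|M\|\le N_{n_1},\qquad\|M^{-1}\|\le C\|M\|^{d-1}.$$
By Lemma 2, Oseledets' theorem applies to $M$ over $T$. Put $\theta_i=\mu(G)\chi_i$ and $\rho_i=1-\theta_i/\theta$. From $|\det M|\ge1$ we get $\sum\theta_i\ge0$, that is, $\sum\rho_i\le d$.

*Proof of (7).* Transfer an Oseledets basis at the first good time to $\mathcal H$, and call the result $(\xi_i)$. Along good times, $|\xi_i|_k=e^{\theta_ik+o(k)}$. This gives the upper bound. The determinant of the vectors $\bar\iota_k^{-1}\xi_i$ has absolute value $e^{k\sum\theta_l+o(k)}$. Cramer's rule and Hadamard's inequality give
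$$|D_i\xi|\,e^{k\sum_l\theta_l+o(k)}\le C|\xi|_k\prod_{l\ne i}|\xi_l|_k,$$
which is the lower bound.

*Proof of (8).* Apply Lemma 4 to the cocycle $\lambda^{(\rho_i-1)n_1}M$. If $\lambda^{(\rho_i-1)k}|\xi|_k\to0$ along good times, then it decays exponentially, and (7) forces $D_i\xi=0$.

*The top exponent.* For $g\in LC$ and large $k$, put $\bar g_k(v)=S_kg(v)/h_k(v)$. For $n\ge k$,
$$\bar g_n(w)=\sum_v\frac{A_{k,n}(w,v)h_k(v)}{h_n(w)}\,\bar g_k(v)$$
is a convex combination. If $k$ is good and $n=k+L$, all weights are at least $c$ by (4), so the oscillation contracts by a factor $1-c$. Good times have positive density, so the oscillation of $\bar g_k$ decays exponentially.

Since $\nu(g)$ is a convex combination of the numbers $\bar g_k(v)$, they converge to $\nu(g)$ uniformly and exponentially fast. This proves that $\nu$ is unique. It also shows that $|\xi|_k$ has exponential growth rate less than $\theta$ when $\nu(\xi)=0$.

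If $\nu(\xi)\neq0$, then (6) gives $|\xi|_k\ge cN_k|\nu(\xi)|$ at good times. Together with (5), this shows that the rate is exactly $\theta$. Comparing with (7), we find that $\theta_1=\theta$ is simple and that $\xi_2,\dots,\xi_d$ span $\ker\nu$. Rescale $\xi_1$ so that $D_1=\nu$. ∎

**Remark.** For a proper order, the union of the bottom floors of level $n$ shrinks to the minimal path. If $t_ky=\partial u$ with $u\in LC$, summing over columns of a high level $n$ gives $A_{k,n}y=0$. So $K_k$ is the eventual kernel of the incidence matrices. If almost every order is proper, we may therefore also require $A_{0,L}K_0=0$ on $G$. At good times we then have $|\iota_0y|_k\le\|A_{0,k}y\|_\infty$ and $\|A_{0,k+L}y\|_\infty\le C|\iota_0y|_k$. This identifies the $\theta_i$ with the finite exponents of the incidence matrices.

## 5. A criterion for solvability

Fix a diagram for which the conclusions of §§3–4 hold. For $f\in C(X)$ and good $k$, put
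$$\eta_k=|[f_k]|_k,\qquad \delta_k=N_{k^+}\operatorname{var}_kf+N_{k,k^+}\,\eta_k+\eta_{k^+}.$$
The next two propositions show that the decay of $\eta_k$ governs the regularity of the solution.

**Proposition 6.** *If $\sum_{k\ \mathrm{good}}\delta_k<\infty$, then (1) has a continuous solution $u$ of zero mean. It satisfies*
$$\|u\|_\infty\le C\Big(\|f\|_\infty+\sum_{n\ \mathrm{good}}\delta_n\Big),\qquad \operatorname{var}_{k+L}u\le C\sum_{n\ge k,\ n\ \mathrm{good}}\delta_n$$
*for every good $k$.*

*Proof.* For good $k$, choose $y_k$ with $\iota_ky_k=[f_k]$ and $\|y_k\|_\infty=\eta_k$. Then $S_kf_k-y_k\in K_k$. By Lemma 1(a)–(c) and the choice of $G$, there is $u_k\in LC_{k+L}$ with
$$\partial u_k=f_k-t_ky_k,\qquad\nu(u_k)=0.$$
The function $w=u_{k^+}-u_k$ lies in $LC_{k^++L}$ and satisfies
$$\partial w=(f_{k^+}-f_k)+t_ky_k-t_{k^+}y_{k^+}.$$

Take one column of level $k^++2L$. It meets every $(k^++L)$-cylinder, because $A_{k^++L,k^++2L}$ is positive. So $w$ takes all its values on this column. By (4):

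- the column has at most $CN_{k^+}$ points;
- at most $CN_{k,k^+}$ of them lie in top floors of level $k$;
- at most $C$ of them lie in top floors of level $k^+$.

Also $\|f_{k^+}-f_k\|_\infty\le\operatorname{var}_kf$. Summing $|\partial w|$ along the column shows that the oscillation of $w$ is at most $C\delta_k$. Since $\nu(w)=0$, we get $\|w\|_\infty\le C\delta_k$.

Thus $u_k$ converges uniformly to a function $u$, and $\|u-u_k\|_\infty\le C\sum_{n\ge k}\delta_n$. This bounds $\operatorname{var}_{k+L}u$. Since $\eta_k\le\delta_k\to0$, we have $\partial u=f$.

Finally, let $k$ be the first good time. Summing $|\partial u_k|$ along a column of level $k+2L$ and using (5) gives $\|u_k\|_\infty\le C\|f\|_\infty$. ∎

For the converse, let $k$ be good and let $a<b$ be a parallel pair in $E_{k,k+L}$. Let $\tau=\tau_{a,b}$ be the involution of $X$ that exchanges the segments $a$ and $b$ and fixes every path outside $U_a\cup U_b$. It preserves $\nu$ and every $k$-cylinder. For $p\in U_a$ we have $\tau p=\phi^\ell p$ with $0<\ell\le N_{k+L}\le CN_k$.

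For every measurable $u:X\to\mathbb R$,
$$u\circ\tau_{a,b}-u\to0\quad\text{in measure as }k\to\infty,\text{ uniformly in the pair}. \tag{9}$$
Indeed, given $\varepsilon>0$, choose $u'\in LC$ with $\nu(|u-u'|>\varepsilon)<\varepsilon$. For large $k$ we have $u'\circ\tau=u'$, and therefore $\nu(|u\circ\tau-u|>2\varepsilon)<2\varepsilon$.

**Proposition 7.** *Let $f\in C(X)$.*

(a) *If $u$ is a continuous solution of (1), then $\eta_k\le C(\operatorname{var}_ku+N_k\operatorname{var}_kf)$ at good times.*

(b) *If (1) has a measurable solution and $N_k\operatorname{var}_kf\to0$, then $\eta_k\to0$ along good times.*

*Proof.* Lemma 1(d) and finite-dimensional linear algebra give
$$|\iota_ky|_k\le C\max_{a,b}|R_{a,b}(y)|, \tag{10}$$
where the maximum is over parallel pairs in $E_{k,k+L}$. The constant is uniform, because these functionals and the subspace $K_k$ are the same at all good times.

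Let $p\in U_a$. The orbit segment $p,\dots,\phi^{\ell-1}p$ leading to $\tau p$ consists of three parts:

- the upper part of a level-$k$ column over $s(a)$;
- one full column over $s(c)$ for each $a<c<b$;
- the complementary lower part of a column over $s(b)=s(a)$.

The sum of $f_k$ along the segment is therefore exactly $R_{a,b}(S_kf_k)$. If (1) holds along the segment, then
$$|u(\tau p)-u(p)-R_{a,b}(S_kf_k)|\le CN_k\operatorname{var}_kf. \tag{11}$$

In case (a), $|u(\tau p)-u(p)|\le\operatorname{var}_ku$. In case (b), (11) holds for almost every $p\in U_a$. Since $\nu(U_a)\ge c$, (9) lets us choose such a $p$ with $u(\tau p)-u(p)=o(1)$. In both cases, apply (10) to $y=S_kf_k$. ∎

## 6. Proof of Theorem A

**Part 1.** By (5), (7) and $N_k=\lambda^{k+o(k)}$, for every $\varepsilon>0$,
$$|D_ig|\le C\lambda^{(\rho_i+\varepsilon)k}\|g\|_\infty\qquad(g\in LC_k).$$
This holds first for good $k$, and then for all $k$ by passing to the next good time.

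Let $f\in H_\alpha$ and put $f_{-1}=0$. Then $\|f_k-f_{k-1}\|_\infty\le C\lambda^{-\alpha k}\|f\|_\alpha$. Apply the preceding bound to these differences. If $\rho_i<\alpha$, summing over the levels above $k$ shows that $D_if=\lim D_if_k$ exists, that $|D_if|\le C\|f\|_\alpha$, and that
$$|D_if-D_if_k|\le C\lambda^{(\rho_i-\alpha+\varepsilon)k}\|f\|_\alpha. \tag{12}$$
If $\rho_i\ge\alpha$, summing over the levels up to $k$ gives
$$|D_if_k|\le C\lambda^{(\rho_i-\alpha+\varepsilon)k}\|f\|_\alpha. \tag{13}$$

Thus $D=\sum c_iD_i$ has order at most $\max\{\rho_i:c_i\ne0\}$. For the reverse inequality, suppose $c_i\ne0$ and $0<\alpha<\rho_i$. For good $k$, let $g^{(k)}$ be the representative of $\xi_i$ given by (6). By (2) and (7), for small $\varepsilon$,
$$\|g^{(k)}\|_\alpha\le C\lambda^{(\alpha-\rho_i+\varepsilon)k}\to0.$$
But $Dg^{(k)}=c_i$. So $D$ is unbounded in $\|\cdot\|_\alpha$.

**The main estimate.** For $f\in H_\alpha$ put
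$$\xi(f)=\sum_{\rho_i<\alpha}(D_if)\,\xi_i .$$
The bounds (12) and (13) control every coordinate of $[f_k]-\xi(f)$. Inserting them in (7), we obtain, for every $\varepsilon>0$ and all good $k$,
$$|[f_k]-\xi(f)|_k\le C\lambda^{(1-\alpha+\varepsilon)k}\|f\|_\alpha. \tag{14}$$

**Part 2, sufficiency.** Suppose $D_if=0$ whenever $\rho_i\le1+\beta$. Define $\gamma>\beta$ by
$$1+\gamma=\min\big(\{\alpha\}\cup\{\rho_i:\rho_i>1+\beta\}\big).$$
By (7) and (14), $\eta_k\le C\lambda^{(\varepsilon-\gamma)k}\|f\|_\alpha$ for every $\varepsilon>0$. By (3) and $N_{k^+}=\lambda^{k+o(k)}$, the same bounds hold for $\delta_k$. Proposition 6 now gives a solution with
$$\|u\|_\infty\le C\|f\|_\alpha,\qquad\operatorname{var}_{k+L}u\le C\lambda^{(\varepsilon-\gamma)k}\|f\|_\alpha\quad(k\text{ good}).$$
Since $\operatorname{var}_nu$ is nonincreasing and $k^+/k\to1$, it follows that $\|u\|_{\beta'}\le C\|f\|_\alpha$ for every $\beta'\in[0,\gamma)$. Taking $\beta'>\beta$ gives $u\in H_\beta^\circ$ and the required estimate.

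The measure $\nu$ is ergodic because it is unique. Hence any two measurable solutions differ almost everywhere by a constant. Since $\nu$ has full support, the continuous solution with zero mean is unique.

**Part 2, necessity.** Let $u\in H^\circ_\beta$ solve (1). Since $\beta<\alpha-1$, Proposition 7(a) gives $\lambda^{\beta k}\eta_k\to0$ along good times. By (14), also $\lambda^{\beta k}|\xi(f)|_k\to0$. Now (8) gives $D_if=D_i\xi(f)=0$ whenever $\rho_i-1\le\beta$.

**Part 3.** The equivalence follows from part 2 and uniqueness, by letting $\beta\uparrow\alpha-1$. For arbitrary $f\in H_\alpha$, choose $y$ with $\iota_0y=\xi(f)$. Then $t_0y$ depends only on the initial vertex, and $D_i(f-t_0y)=0$ whenever $\rho_i<\alpha$.

**Part 4.** Since $\alpha>1$, we have $N_k\operatorname{var}_kf\to0$. If a measurable solution exists, Proposition 7(b) and (14) give $|\xi(f)|_k\to0$ along good times. By (8), $D_if=0$ whenever $\rho_i\le1$.

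Choose $\beta\in(0,\alpha-1)$ such that no $\rho_i$ lies in $(1,1+\beta]$. Part 2 gives a solution in $H_\beta$. It differs from the given solution by a constant almost everywhere. ∎

## 7. Proofs of Theorems B and C

### Proof of Theorem B

Apply (8) with $i=1$ and $\xi=[1]$, and use (5). This shows that $N_k\ge c\lambda^k$ for infinitely many good $k$. Choose such times $k_1<k_2<\cdots$ with $k_{j+1}\ge k_j+L+j$.

For each $j$, choose a parallel pair $a_j<b_j$ in $E_{k_j,k_j+L}$, and let $\tau_j$ be its involution. Let $h=h_{k_j}(s(a_j))$, and number the floors over $s(a_j)$ by $m=0,\dots,h-1$. Define
$$w_j=\min(m,h-1-m)\,\big(1_{U_{a_j}}-1_{U_{b_j}}\big)\quad\text{on floor }m,$$
and put $w_j=0$ on the other towers. Then $w_j\in LC_{k_j+L}$ and $w_j\circ\tau_j=-w_j$.

The function $w_j$ vanishes on all top and bottom floors of level $k_j$. It changes by at most $1$ at each step up a column. Hence $\partial w_j=g_j$ for some $g_j\in LC_{k_j+L}$ with $\|g_j\|_\infty\le1$.

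The set $U_{a_j}$ meets all floors of its tower in sets of equal measure. So by (4), for large $j$, there is a set $Q_j\subset U_{a_j}$ with $\nu(Q_j)\ge c$ on which $w_j\ge h/4\ge cN_{k_j}$.

For $z\in\ell^\infty$ put
$$f^z=\sum_jz_j\lambda^{-\alpha k_j}g_j .$$
By the facts at the end of §2, $f^z\in H_\alpha$, and the series converges in every $H_{\alpha'}$ with $\alpha'<\alpha$. Since $[g_j]=0$, we get $D_if^z=0$ whenever $\rho_i<\alpha$.

Suppose $\partial u=f^z$. Sum this equation along the orbit segment from $p\in Q_j$ to $\tau_jp$, which has length at most $CN_{k_j}$.

- A term with index $l<j$ contributes $0$, because $w_l\in LC_{k_j}$ is $\tau_j$-invariant.
- The term with index $j$ contributes $-2z_j\lambda^{-\alpha k_j}w_j(p)$.
- The remaining terms contribute at most $C\|z\|_\infty N_{k_j}\lambda^{-\alpha k_{j+1}}$ in absolute value.

Since $k_{j+1}-k_j\to\infty$, we obtain, almost everywhere on $Q_j$,
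$$|u\circ\tau_j-u|\ge N_{k_j}\lambda^{-\alpha k_j}\big(c|z_j|-o(1)\big). \tag{15}$$

If $\alpha\le1$, then $N_{k_j}\lambda^{-\alpha k_j}\ge c$. For measurable $u$, (9) and (15) then force $z_j\to0$.

If $\alpha>1$ and $u$ is continuous, (15) gives
$$\lambda^{(\alpha-1)k_j}\operatorname{var}_{k_j}u\ge N_{k_j}\lambda^{-k_j}\big(c|z_j|-o(1)\big). \tag{16}$$
So $u\in H^\circ_{\alpha-1}$ again forces $z_j\to0$.

Choose an infinite-dimensional subspace $Y\subset\ell^\infty$ in which no nonzero sequence tends to $0$. For example, take the span of the indicators of infinitely many disjoint infinite sets. The map $z\mapsto f^z$ is injective on $Y$, because $f=0$ has the solution $u=0$. Its image is the required space $F$. ∎

### Proof of Theorem C(1)

Failure of tightness gives $\kappa>0$ and times $l_m\to\infty$ with $\mu(N_{l_m}\lambda^{-l_m}>m)\ge2\kappa$. Choose $J$ such that the probability of no visit to $G$ during $[0,J]$ is less than $\kappa$.

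For large $m$, with probability at least $\kappa$, there is then a good $k\in[l_m,l_m+J]$ with $N_k\lambda^{-k}\ge m\lambda^{-J}$. With probability at least $\kappa$ this happens for infinitely many $m$, and then $N_k\lambda^{-k}$ is unbounded along good times.

Unboundedness along good times is a shift-invariant event, because $N_{1,k}\le N_k\le N_1N_{1,k}$. It therefore has probability one. In the proof of Theorem B we may now choose the $k_j$ with $N_{k_j}\lambda^{-k_j}\to\infty$. Then (16) shows that already $u\in H_{\alpha-1}$ forces $z_j\to0$. ∎

### Proof of Theorem C(2)

Here every $k\ge L$ is good, $M$ is constant, and $N_k\asymp\lambda^k$ by the Perron–Frobenius theorem. Identify $\mathcal H$ with $W$ by $\bar\iota_0$. Then $|\xi|_k=\|M^k\xi\|$, and the eigenvalues of $M$ have moduli $\lambda^{1-\rho_i}$.

*The case $\alpha\notin\{\rho_i\}$.* Let $P^+$ and $P^-$ be the spectral projections of $M$ for eigenvalues of modulus greater than, and less than, $\lambda^{1-\alpha}$. By (7), the range of $P^-$ is the common kernel of the $D_i$ with $\rho_i<\alpha$. So the hypothesis on $f$ says that $P^+[f_k]\to0$.

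Put $b_l=M^l[f_l-f_{l-1}]$. By (5), $\|b_l\|\le C\lambda^{(1-\alpha)l}\|f\|_\alpha$. We have
$$M^k[f_k]=\sum_{l\le k}M^{k-l}P^-b_l-\sum_{l>k}M^{k-l}P^+b_l .$$
By the spectral gap, there is $q<1$ such that each term has norm at most $Cq^{|k-l|}\lambda^{(1-\alpha)k}\|f\|_\alpha$. Thus $\eta_k$ and $\delta_k$ are at most $C\lambda^{(1-\alpha)k}\|f\|_\alpha$. Proposition 6 gives $\|u\|_{\alpha-1}\le C\|f\|_\alpha$.

*The case $\alpha\in\{\rho_i\}$.* We may use complex-valued functions, since this does not affect finiteness of the codimension. Let $\xi$ be an eigenvector whose eigenvalue has modulus $\lambda^{1-\alpha}$. By (6), for $l\ge L$ it has a representative $g_l\in LC_l$ with $\|g_l\|_\infty\le C\lambda^{-\alpha l}$.

For bounded $z$, the function $f=\sum_{l\ge L}z_lg_l$ lies in $H_\alpha$. The difference $f_k-\sum_{l=L}^kz_lg_l$ lies in $LC_k$ and has sup norm $O(\lambda^{-\alpha k})$. Hence
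$$\lambda^{(\alpha-1)k}\eta_k=\Big|\sum_{l=L}^kz_l\Big|\,\|\xi\|+O(1).$$
By Proposition 7(a), a solution in $H_{\alpha-1}$ can exist only if $z$ has bounded partial sums. The sequences $(l^{-t})_l$, $0<t<1$, span an infinite-dimensional space in which no nonzero element has bounded partial sums. ∎

## 8. Two examples

We describe a level by listing, for each vertex, the sources of its incoming edges in order.

### 8.1. Fewer obstructions than $\dim\check H^1$

Take the stationary, properly ordered diagram $1\mapsto112$, $2\mapsto12$. Its matrix
$$A=\begin{pmatrix}2&1\\1&1\end{pmatrix}$$
has eigenvalues $\lambda^{\pm1}$, with $\lambda=(3+\sqrt5)/2$. By the remark in §4, $d=2$ and $(\rho_1,\rho_2)=(0,2)$.

Let $Ay=\lambda^{-1}y$ with $y\ne0$, and let $f(p)=y(s(p))$. This function lies in every $H_\alpha$ and has a nonzero class in $\check H^1$. Nevertheless,
$$u(p)=\sum_{k\ge1}\lambda^{1-k}\sum_{e<p_k}y(s(e))$$
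belongs to $H_1$ and solves (1). Indeed, its $n$-th partial sum is the sum of $f$ over the floors below $p$ at level $n$.

For $2<\alpha\le3$, Theorem A shows that $\nu(f)=0$ is the only condition for a general $f\in H_\alpha$ to have a solution in $H_{\alpha-2-\varepsilon}$. So there is one independent obstruction, whereas the count in [T1, Theorem 1.1] is two.

### 8.2. Exceptional diagrams exist

Consider the two levels
$$\mathrm I:\ 1\mapsto1112,\ \ 2\mapsto1222,\qquad\qquad\mathrm{II}:\ 1\mapsto1122,\ \ 2\mapsto1212.$$
Every sequence of these levels is strongly minimal and properly ordered, and has $h_k\equiv4^k$. The first matrix doubles $y=(1,-1)$, and the second annihilates it.

Use II for the edge sets $E_{k_j}$, where $k_j=2^{3^j}$, and use I elsewhere. For $z\in\ell^\infty$, the series
$$f=\sum_jz_j2^{-k_j^2}\,t_{k_j}y$$
converges in every $H_\alpha$ by (2). Each term is the coboundary of a locally constant function, because $A_{k_j,k_{j+1}}y=0$.

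Sum $f$ over a column of level $k_{j+1}-1$. The terms of index less than $j$ contribute $0$. The terms of larger index contribute $O(1)$ in total, since each is nonzero at no more than one point of the column. The sum is therefore
$$\pm z_j\,2^{\,k_j^3-k_j^2-k_j-1}+O(1).$$
So (1) has no bounded solution unless $z_j\to0$. This diagram has infinitely many obstructions, even for data in $\bigcap_\alpha H_\alpha$ and bounded solutions. It lies in the support of the Bernoulli measure on $\{\mathrm I,\mathrm{II}\}^{\mathbb N}$, to which Theorem A applies.
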